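# Holomorphic vector bundles of arbitrary rank on non-algebraic elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which topological vector bundles on a non-algebraic compact elliptic surface admit a holomorphic structure. The rank is arbitrary. The surface may be Kähler or not, minimal or not, and may have any singular and multiple fibres. The answer is the maximal degree of a line subbundle of an explicit vector bundle on the base curve. We deduce a numerical existence bound, prove that it is generically sharp in the non-Kähler case, and show that no purely numerical criterion exists in general. This also completes the solution of the existence problem on non-Kähler compact surfaces.

## 1. Introduction

Let $X$ be a compact complex surface. Call a triple $(r,c,c_2)$, with $r\ge2$, $c\in NS(X)$ and $c_2\in\mathbb Z$, *realized* if it consists of the rank and Chern classes of a holomorphic vector bundle. Put
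$$\Delta=\frac1r\Big(c_2-\frac{r-1}{2r}c^2\Big).$$

### Previous results

On a projective surface every triple is realized [Sch]. For non-algebraic $X$, Bănică and Le Potier [BL] proved:

* **(BL1)** Every holomorphic bundle has $\Delta\ge0$.
* **(BL2)** Let $m(r,c)$ be the least discriminant of a sum of $r$ line bundles with total class $c$. Unless $X$ is a K3 surface of algebraic dimension zero, a triple is realized by a filtrable bundle if and only if $\Delta\ge m(r,c)$.

In the remaining range $0\le\Delta<m(r,c)$, the best results known to us are the following.

* On primary Kodaira surfaces, $\Delta\ge0$ is sufficient in every rank (Aprodu–Brînzănescu–Toma [ABT]).
* Rank 2 is settled on tori (Toma [To]) and on K3 surfaces (Teleman–Toma [TT]). For higher rank on these surfaces see Kurihara–Yoshioka [KY]. We claim no novelty for tori and K3 surfaces.
* Teleman and Toma settle every rank on class VII surfaces whose minimal model has $b_2=0$ or contains a cycle of rational curves. They also relate the rank 2 problem on certain Kähler surfaces to Donaldson invariants.
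* On minimal non-Kähler elliptic surfaces, Brînzănescu and Moraru [BM] settle rank 2.

In higher rank, spectral covers on principal elliptic bundles are studied in [BHT], and stable bundles on Hopf surfaces in [BG]. We know of no solution in rank $r\ge3$ on general non-Kähler elliptic surfaces, nor of a general solution in any rank on non-algebraic Kähler surfaces of Kodaira dimension one. We treat both cases.

### New results

Let $\pi:X\to B$ be a non-algebraic elliptic surface. Let $g$ be the genus of $B$, $F$ the class of a fibre, and $\chi_0=\chi(\mathcal O_X)$. By (BL1), each pair $(r,c)$ has a least realized second Chern class $c_2^{\min}(r,c)$. Tensoring with a line bundle of class $a$ preserves $\Delta$, so we may freely replace $c$ by $c+ra$.

Suppose that $X$ is minimal. Let $p:J\to B$ be its Jacobian surface, a projective elliptic surface with zero section $\sigma$. The components $\Theta_i$ of a fibre $X_b$ correspond to the components $\Gamma_i$ of $J_b$, with $\Gamma_0$ meeting $\sigma$. We fix this labelling in §2.1. Call $c$ **$r$-reduced** if, in every fibre,
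$$c\cdot\Theta_i+r\delta_{i0}\ge0\quad\text{for all }i.$$

Choose a line bundle $L$ of class $c$. The map $t\mapsto L|_{X_t}$ extends to a section $s_L$ of $J$. Let $D_{r,L}$ be $s_L+(r-1)\sigma$ plus a vertical divisor, chosen so that
$$D_{r,L}\cdot\Gamma_i=c\cdot\Theta_i+r\delta_{i0}\ \text{ in every fibre},\qquad D_{r,L}\cdot\sigma=-r\chi_0-\tfrac12c^2.\tag{1.1}$$
We shall see that such a divisor exists. It is unique up to the pull-back of a divisor of degree zero on $B$.

For a vector bundle $\mathcal V$ on a curve, let $\lambda(\mathcal V)$ be the maximal degree of a line subbundle.

**Theorem A.** *Let $X$ be any non-algebraic elliptic surface, $r\ge2$ and $c\in NS(X)$.*

1. *The triple $(r,c,c_2)$ is realized if and only if $c_2\ge c_2^{\min}(r,c)$.*
2. *If $\beta:X\to X'$ is a blow-up with exceptional curve $R$, and $c=\beta^*c'+kR$ with $0\le k<r$, then $c_2^{\min}(r,c)=c_2^{\min}(r,c')-\binom k2$.*
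3. *If $X$ is minimal, $c$ can be made $r$-reduced by adding $r$ times a vertical divisor and then applying reflections $c\mapsto c+(c\cdot\Theta)\Theta$ in $(-2)$-curves $\Theta$ with $|c\cdot\Theta|\le r$. These reflections preserve $c^2$ and $c_2^{\min}$.*
4. *If $X$ is minimal and $c$ is $r$-reduced, then*
$$c_2^{\min}(r,c)=-\lambda\big(p_*\mathcal O_J(D_{r,L})\big).$$

Parts 1–3 reduce every case to part 4, which is the main result.

**Theorem B.** *On a minimal non-algebraic elliptic surface, $(r,c,c_2)$ is realized whenever $c_2\ge0$ or*
$$r^2\Delta\ \ge\ (r-1)\Big(g-1+\frac{r+2}{2}\chi_0\Big).$$

For $g=1$ and $\chi_0=0$ the inequality reads $\Delta\ge0$, so the theorem of [ABT] is a special case.

If $X$ is minimal and non-Kähler, then $\chi_0=0$ and $J=B\times E$ for an elliptic curve $E$ [BM, §2]. The section $s_L$ is the graph of a map $\gamma:B\to E$. By Proposition 4.2 below, every map $\gamma$ occurs. Put
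$$\mathcal W_r=\mathrm{pr}_{1*}\,\mathcal O_{E\times E}\big(\mathrm{diagonal}+(r-1)(E\times\{0\})\big).$$
This bundle on $E$ has rank $r$ and degree $r-1$. A cover of $E$ is *primitive* if it does not factor through an isogeny of degree greater than one.

**Theorem C.** *Let $X$ be a minimal non-Kähler elliptic surface.*

1. *We have $c^2=-2\deg\gamma$ and $c_2^{\min}(r,c)=-\lambda(\gamma^*\mathcal W_r)$.*
2. *Fix $r,g,d\ge2$. If $\gamma$ is a general primitive simply branched cover of $E$ of genus $g$ and degree $d$, then $(r,c,c_2)$ is realized if and only if $c_2\ge0$ or $r^2\Delta\ge(r-1)(g-1)$.*
3. *There are two such surfaces, joined by a deformation that identifies their Néron–Severi groups, and a triple that is realized on one but not on the other.*

By part 3, the invariant $\lambda$ in Theorem A cannot be replaced by data depending only on the topology and the Néron–Severi group.

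Every non-Kähler compact surface is elliptic or of class VII. Section 7 treats all class VII surfaces by a short argument. Hence **the existence problem is solved in every rank on every non-Kähler compact surface.**

**Method and credits.** We attach to each torsion-free sheaf on $X$ an effective divisor on $J$, keeping exact track of its vertical part, and then decide which divisors occur. The description of spectral covers by an evaluation map comes from Friedman–Morgan–Witten [FMW]. The rank 2 case of Theorem C(1) and the argument of Lemma 2.1 are due to Brînzănescu–Moraru [BM], who also suggested using spectral methods in higher rank. One inequality in Theorem A(2) is from [TT]. Lemma 4.1 is in the spirit of Langton's semistable reduction [La]. The curves used for Theorem C(3) are of the kind studied by Debarre–Fahlaoui [DF].

## 2. Preliminaries

Until the end of §5.2, all elliptic fibrations are relatively minimal. Local statements apply to any such fibration over a disc, and discs are shrunk without comment. We write $X_U=\pi^{-1}(U)$ and $X_b=mT$, where $m\ge1$ is the multiplicity of the fibre. We call $T$ the *primitive fibre*.

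### 2.1. The Jacobian surface

We use the following standard facts from Kodaira's theory ([Ko]; [BHPV, Chapter V]; [FM, Chapter I]).

For smooth fibres, $J_t=\operatorname{Pic}^0(X_t)$. We have $\chi(\mathcal O_J)=\chi_0$, and $K_J$ is numerically $2g-2+\chi_0$ times a fibre. Sections of $J$ have square $-\chi_0$. The class $K_X$ is numerically a rational multiple of $F$. Every primitive fibre has trivial dualizing sheaf.

Let $U$ be a small disc centred at $b$.

*Non-multiple fibres.* Choose a section $e$ of $X_U$. The map $x\mapsto\mathcal O(x-e)$ extends to an isomorphism $X_U\cong J_U$. We use it to match $\Theta_i$ with $\Gamma_i$.

*Multiple fibres.* Here $X_b$ has type ${}_mI_n$ with $n\ge0$, and $J_b$ has type $I_n$. Make the base change $t=\tau^m$ and normalize. This gives an étale cyclic cover $\nu:\tilde X\to X_U$ with
$$\nu_*\mathcal O_{\tilde X}\cong\bigoplus_{j=0}^{m-1}\mathcal O(jT),$$
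whose central fibre has type $I_{mn}$. Choose a section $\tilde e$ to identify $\tilde X$ with its Jacobian $\tilde J$. Number the central components $\tilde\Gamma_j$ cyclically, with $\tilde\Gamma_0$ meeting $\tilde e$.

The surface $\tilde J$ is the minimal resolution of the base change of $J_U$. The natural map $\rho:\tilde J\to J_U$ sends each $\tilde\Gamma_{mi}$ birationally onto a component of $J_b$ and contracts the other $\tilde\Gamma_j$. Put
$$\Gamma_i=\rho(\tilde\Gamma_{mi}),\qquad\Theta_i=\nu(\tilde\Gamma_i),\qquad0\le i<\max(n,1).$$

In both cases $\Theta_i\cdot\Theta_j=\Gamma_i\cdot\Gamma_j$.

Over a disc or over $B$, a line bundle that is trivial on all but finitely many fibres has the form $\mathcal O(W)$ with $W$ vertical: take a meromorphic section of its direct image. If it also has degree zero on all fibre components, then $W$ is an integral combination of primitive fibres, by Zariski's lemma.

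### 2.2. Admissible sheaves

Call a torsion-free sheaf *admissible* if, outside a discrete set of fibres, it is locally free and fibrewise semistable of degree zero.

**Lemma 2.1.** *On a non-algebraic elliptic surface, minimal or not, $c\cdot F=0$ for all $c\in NS(X)$, and every torsion-free sheaf is admissible.*

*Proof.* If $c\cdot F\ne0$, then $(c+kF)^2>0$ for some $k$, and $X$ is projective.

For the second claim we may assume that $\mathcal E$ is locally free. If it is unstable on a smooth fibre, it has a quotient bundle of negative degree on that fibre. The kernel on $X$ is locally free, with the same $c_1^2$ and smaller $c_2$. By (BL1), this can be done on only finitely many fibres. ∎

In particular, all curves on $X$ are vertical. On minimal $X$, Riemann–Roch reads
$$\chi(\mathcal E)=r\chi_0+\tfrac12c_1(\mathcal E)^2-c_2(\mathcal E).$$

Let $\mathcal F$ be torsion-free, with no cohomology on a general fibre. Then $\pi_*\mathcal F=0$ and $R^1\pi_*\mathcal F$ is torsion. Put
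$$h_b(\mathcal F)=\operatorname{length}(R^1\pi_*\mathcal F)_b.$$
This number is additive in exact sequences of such sheaves. If $\mathcal F\subset\mathcal F'$ are two such sheaves with quotient supported on $X_b$, then
$$h_b(\mathcal F')=h_b(\mathcal F)-\chi(\mathcal F'/\mathcal F).\tag{2.1}$$
Hence, for $\mathcal F$ locally free of rank $r$ and any divisor $W$ supported on $X_b$,
$$h_b(\mathcal F(W))=h_b(\mathcal F)-c_1(\mathcal F)\cdot W-\tfrac r2W^2.\tag{2.2}$$
In particular, twisting by $T$ does not change $h_b$.

Suppose that $\mathcal E$ is locally free near a reduced compact curve $Y$, and let $A\subset\mathcal E|_Y$ be a subsheaf. We write $\mathcal E[A]\subset\mathcal E(Y)$ for the preimage of $A\otimes\mathcal O(Y)$. Thus
$$0\to\mathcal E\to\mathcal E[A]\to A\otimes\mathcal O(Y)\to0.$$
This sheaf is locally free near $Y$ if $Y$ is smooth and $A$ is a subbundle.

### 2.3. Test bundles

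Let $s$ be a section of $J$ over an open set $U$. A *test bundle for $s$* is a line bundle $M$ on $X_U$ such that $M|_{X_t}=s(t)$ on smooth fibres and
$$M\cdot\Theta_i+\delta_{i0}=s\cdot\Gamma_i$$
in every fibre. Near $b$, it is unique up to twisting by a multiple of $T$.

**Lemma 2.2.** *Every section has a test bundle near every point $b$.*

*Proof.* At a non-multiple fibre, take $\mathcal O(s-e)$.

At a multiple fibre, suppose that $s$ meets $\Gamma_i$. For a section $x$ of $\tilde X$ meeting $\tilde\Gamma_i$, put
$$M_x=\mathcal O(\nu_*x-\nu_*\tilde e).$$
Then $M_x\cdot\Theta_j=\delta_{ij}-\delta_{0j}$, and $M_x|_{X_t}$ is the point
$$\operatorname{tr}x(t)=\sum_{\tau^m=t}\rho(x(\tau))\in J_t.$$
The Galois action on $\tilde J$ coming from the base change of $J_U$ preserves every $\tilde\Gamma_j$. So the sum of the conjugates of $x$ meets $\tilde\Gamma_{mi}$, and $\operatorname{tr}x$ is a section meeting $\Gamma_i$.

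Multiplication by $m$ is étale and surjective on the identity component of the smooth part of $J_U$. Hence $s-\operatorname{tr}x=ms'$ in the group law, for a section $s'$ meeting $\Gamma_0$. After adding the pull-back of $s'$ to $x$, we have $\operatorname{tr}x=s$. ∎

## 3. The spectral divisor

Write $(S\cdot s)_b$ for the local intersection number over $b$.

**Proposition 3.1.** *For each admissible sheaf $\mathcal E$ of rank $r$ on $X_U$ there is a unique effective divisor $S=S(\mathcal E)$ on $J_U$ with these properties:*

* **(S1)** *For $t$ outside a discrete set, $S|_{J_t}$ is the sum of the Jordan–Hölder factors of $\mathcal E|_{X_t}$.*
* **(S2)** *In every fibre, $S\cdot\Gamma_i=c_1(\mathcal E)\cdot\Theta_i+r\delta_{i0}$.*
* **(S3)** *If $s\not\subset S$ is a section near $b$ with test bundle $M$, then $(S\cdot s)_b=h_b(\mathcal E\otimes M^{-1})$.*

*Proof.* Property (S1) determines the horizontal part of $S$. Then (S2) determines the vertical part up to whole fibres, and (S3) determines those. So $S$ is unique, and existence is a local question.

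If $\mathcal E^{\vee\vee}/\mathcal E$ has length $\ell_b$ over $b$, then by (2.1) we can take
$$S(\mathcal E)=S(\mathcal E^{\vee\vee})+\sum_b\ell_bJ_b.\tag{3.1}$$
So assume that $\mathcal E$ is locally free.

*Non-multiple fibres.* Identify $X_U$ with $J_U$ and put $\mathcal G=\mathcal E(e)$. The sheaf $\pi_*\mathcal G$ is locally free of rank $r$, and $R^1\pi_*\mathcal G$ is torsion. Define
$$S=\operatorname{div}\det\big(\pi^*\pi_*\mathcal G\to\mathcal G\big)+\sum_b\operatorname{length}(R^1\pi_*\mathcal G)_b\,J_b.\tag{3.2}$$
On a smooth fibre where $\mathcal E$ is semistable, $\mathcal G$ is an iterated extension of line bundles $\mathcal O(x_j)$. The evaluation map is triangular there, and its determinant has divisor $\sum x_j$. So (3.2) makes sense and satisfies (S1).

Over a disc, $\mathcal O(S)\cong\det\mathcal G$, which gives (S2). Property (S3) follows by counting lengths in
$$0\to\pi_*\mathcal G\to\mathcal G|_s\to R^1\pi_*\mathcal G(-s)\to R^1\pi_*\mathcal G\to0.$$

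*Multiple fibres.* By the first case we have a divisor
$$\tilde S=S(\nu^*\mathcal E)=\tilde C+\sum\tilde v_j\tilde\Gamma_j$$
with $\tilde C$ horizontal. The divisor $C=\frac1m\rho_*\tilde C$ is integral and satisfies (S1). It remains to find the vertical part.

For a line bundle $N$ on $X_U$ of fibre degree zero, let $Z(N)=\sum z_j(N)\Theta_j$ be the unique $\mathbb Q$-divisor with $z_0(N)=0$ and $Z(N)\cdot\Theta_j=N\cdot\Theta_j$ for all $j$. Define $\tilde Z$ in the same way on $\tilde X$. Then $\tilde Z(\nu^*N)=\nu^*Z(N)$. Let $z_j$ and $\tilde z_j$ be the coefficients for $\det\mathcal E$ and $\nu^*\det\mathcal E$.

Let $s\not\subset C$ be a section meeting $\Gamma_i$, with test bundle $M$. Its pull-back $\tilde s$ meets $\tilde\Gamma_{mi}$. With $\tilde M=\mathcal O(\tilde s-\tilde e)$, we have
$$\nu^*M\cong\tilde M(W),\qquad W=\nu^*Z(M)-\tilde Z(\tilde M).$$
We claim that
$$2\tilde M\cdot W+W^2=0,\qquad c_1(\nu^*\mathcal E)\cdot W=mz_i-\tilde z_{mi}.\tag{3.3}$$
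If $i=0$, then $W=0$ and both are clear. Otherwise the inverse Cartan matrices of $A_{n-1}$ and $A_{mn-1}$ give
$$2\tilde M\cdot W+W^2=mZ(M)^2-\tilde Z(\tilde M)^2=-\frac{mi(n-i)}n+\frac{mi(mn-mi)}{mn}=0.$$
The second identity follows from $N\cdot Z(M)=Z(N)\cdot M=z_i(N)$ and its analogue on $\tilde X$.

The formula for $\nu_*\mathcal O_{\tilde X}$ and (2.2) show that pulling back by $\nu$ multiplies $h_b$ by $m$. Using (2.2), (3.3) and (S3) on $\tilde X$, we obtain
$$m\,h_b(\mathcal E\otimes M^{-1})=(\tilde S\cdot\tilde s)_0+mz_i-\tilde z_{mi}=m(C\cdot s)_b+\tilde v_{mi}+mz_i-\tilde z_{mi}.$$
Put
$$v_i=z_i+\frac{\tilde v_{mi}-\tilde z_{mi}}m,\qquad S=C+\sum v_i\Gamma_i.$$
Then (S3) holds. Choosing $s$ disjoint from $C$ shows that $v_i$ is a non-negative integer.

Finally,
$$\rho_*\Big(\tilde S-\sum\tilde z_j\tilde\Gamma_j-r\tilde e\Big)=m\Big(S-\sum z_i\Gamma_i-r\sigma\Big).$$
By (S2) on $\tilde X$, the divisor in brackets on the left is orthogonal to every $\tilde\Gamma_j$. By the projection formula, the one on the right is orthogonal to every $\Gamma_i$. This is (S2). ∎

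By uniqueness, $S$ is additive in short exact sequences of admissible sheaves, and is unchanged by twisting with a primitive fibre.

## 4. Bundles with a prescribed spectral curve

**Lemma 4.1.** *Let $X_b=mT$ be a smooth or a multiple fibre, and let $\mathcal E$ be an admissible vector bundle near it.*

*(a) There is a vector bundle $\mathcal E'\supset\mathcal E$, equal to $\mathcal E$ off $T$, such that $S(\mathcal E')$ contains no component of $J_b$.*

*(b) If $S(\mathcal E)$ already contains no component of $J_b$, there is such an $\mathcal E'$ with $\det\mathcal E'=(\det\mathcal E)(T)$.*

*Proof.* For a smooth fibre take $\nu=\mathrm{id}$. Let $v_i(\mathcal E)$ be the coefficient of $\Gamma_i$ in $S(\mathcal E)$. The curve $T$ is reduced, and $o=\nu(\tilde e(0))$ is a smooth point of it. Put $G=\mathcal E|_T(o)$, so that $\chi(G)=r$.

For a subsheaf $A\subset G$ of rank $\operatorname{rk}_iA$ on $\Theta_i$, formula (2.1) and (S3) give
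$$v_i\big(\mathcal E[A(-o)]\big)=v_i(\mathcal E)-\chi(A)+\operatorname{rk}_iA.\tag{4.1}$$

(a) Let $G'\subset G$ be the subsheaf generated by global sections. For general $y\in\Theta_i$, put
$$k_i=h^0(G(-y))=h^0(G')-\operatorname{rk}_iG'.$$
A nonzero map from a globally generated sheaf to $\mathcal O_T$ splits. Hence $G'=\mathcal O_T^{\,a}\oplus A$ with $\operatorname{Hom}(A,\mathcal O_T)=0$. Serre duality gives $H^1(A)=0$, so $\chi(A)-\operatorname{rk}_iA=k_i$.

Replacing $\mathcal E$ by $\mathcal E[A(-o)]^{\vee\vee}$ therefore lowers each $v_i$ by at least $k_i$. The $v_i$ are non-negative integers, so after finitely many steps all $k_i$ vanish.

We show that all $v_i$ then vanish. The map $y\mapsto\mathcal O_T(y-o)$ is a bijection from the smooth points of $T$ on $\Theta_i$ to the line bundles of the corresponding multidegree. So $\mathcal E|_T\otimes N^{-1}$ has no cohomology for all but finitely many $N$ of this multidegree.

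The test bundle $M_x$ of Lemma 2.2 restricts to $\mathcal O_T(\nu x(0)-o)$. For general $x(0)\in\tilde\Gamma_i$, none of the sheaves $\mathcal E\otimes M_x^{-1}(-jT)|_T$, $0\le j<m$, has cohomology. Thus $\mathcal E\otimes M_x^{-1}$ has no cohomology on $X_b$, and $R^1\pi_*(\mathcal E\otimes M_x^{-1})$ vanishes near $b$. By (S1) and (S3), $v_i=0$.

(b) All $k_i$ vanish, since otherwise the step in (a) would make some $v_i$ negative. As $h^0(G)\ge r$, it follows that $h^0(G)=r$ and that $H^0(G)\otimes\mathcal O_T\to G$ is generically an isomorphism on every component.

Since $\deg G=r>0$, the determinant of this map vanishes at some point $y$. So there is a nonzero section $u$ of $G$ vanishing at $y$, and $u$ is nonzero on every component. It extends to an injection
$$A=\mathcal Hom(\mathfrak m_y,\mathcal O_T)\hookrightarrow G.$$
Here $\chi(A)=1$ and $\operatorname{rk}_iA=1$ for all $i$. By (4.1), the sheaf $\mathcal E'=\mathcal E[A(-o)]$ has all $v_i=0$. It is locally free by (3.1), and its determinant is $(\det\mathcal E)(T)$. ∎

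**Proposition 4.2.** *Every nonzero effective divisor $C$ on $J$ without vertical components equals $S(\mathcal E)$ for a vector bundle $\mathcal E$ on $X$. Keeping $C$ fixed, one can change $c_1(\mathcal E)$ by any integral combination of primitive fibres.*

*Proof.* The second assertion follows from Lemma 4.1(b) and twisting by $\mathcal O(-T)$. For the first, direct sums reduce us to the case where $C$ is reduced and irreducible.

*Step 1: open sets $U$ over which $X$ has a section $e$.* Regard $C$ as a curve in $X_U\cong J_U$, and define
$$0\to\mathcal K\to\pi^*\pi_*\mathcal O_C\to\mathcal O_C\to0.$$
The last map is surjective because $C\to U$ is finite. The kernel $\mathcal K$ is locally free because $C$ is a divisor.

Put $\mathcal G=\mathcal K^\vee$ and $\mathcal E=\mathcal G(-e)$. On a general fibre, $\mathcal G|_{X_t}=\bigoplus_{x\in C_t}\mathcal O(x)$. So $\mathcal E$ is admissible and $S(\mathcal E)$ has horizontal part $C$.

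The sequence gives $\pi_*\mathcal K=0$ and $R^1\pi_*\mathcal K\cong\pi_*\mathcal O_C\otimes R^1\pi_*\mathcal O_X$, which is locally free. Hence $H^0(X_t,\mathcal K|_{X_t})=0$ for every $t$. By Serre duality on the fibres, $R^1\pi_*\mathcal G=0$.

The dual map $\pi^*(\pi_*\mathcal O_C)^\vee\to\mathcal G$ has determinant divisor $C$ and factors through $\pi^*\pi_*\mathcal G$. So (3.2) gives $S(\mathcal E)\le C$, and equality follows.

*Step 2: discs around multiple fibres.* Let $U'\to U$ be the normalization of a branch of $C$, and let $Y$ be a resolution of $X_U\times_UU'$. The Jacobian of the relatively minimal model of $Y$ is bimeromorphic to $J_U\times_UU'$, so it has a tautological section.

Take a test bundle for this section, pull it back to $Y$, push it forward to $X_U$, and take the double dual. The direct sum over all branches is an admissible bundle whose spectral divisor has horizontal part $C$. Lemma 4.1(a) removes the vertical part.

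*Step 3: gluing.* Choose a finite nonempty set $\Sigma\subset B$ such that, over $B'=B\setminus\Sigma$, the map $\pi$ is smooth and $C$ is étale. Then $X_{B'}$ is a torsor under the sheaf
$$\mathcal J=R^1\pi_*\mathcal O/R^1\pi_*\mathbb Z$$
of sections of $J_{B'}$. Since $B'$ is Stein and has the homotopy type of a graph, $H^1(B',\mathcal J)=0$. So Step 1 applies over $B'$. Steps 1 and 2 also give bundles over small disjoint discs $U$ around the points of $\Sigma$.

Over a punctured disc $U^*$ we now have two bundles $\mathcal E_1,\mathcal E_2$. On each fibre, both are the direct sum of the distinct line bundles in $C_t$. By Grauert's base change theorem, locally over $U^*$ both split canonically into line bundles indexed by the sheets of $C$.

Thus $\pi_*\mathcal Hom(\mathcal E_1,\mathcal E_2)$ is the direct image of a line bundle on $C|_{U^*}$. Line bundles on open Riemann surfaces are trivial, and a nowhere vanishing section gives an isomorphism $\mathcal E_1\cong\mathcal E_2$. Glue along these isomorphisms. Since $S$ is local over $B$, the resulting bundle has $S(\mathcal E)=C$. ∎

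**Proposition 4.3.** *Every section $s$ of $J$ has a test bundle $M$ on $X$, and every such $M$ has $S(M)=s$. For all torsion-free sheaves $\mathcal E$ and line bundles $L$ on $X$,*
$$S(\mathcal E)\cdot s=-\chi(\mathcal E\otimes M^{-1}),\qquad S(L)^2=-\chi_0.$$
*In particular,*
$$S(\mathcal E)\cdot\sigma=-\chi(\mathcal E).\tag{4.2}$$

*Proof.* Proposition 4.2 gives a line bundle with spectral divisor $s$. It is a test bundle by (S1) and (S2). Any other test bundle differs from it by primitive fibres, so has the same spectral divisor.

If $s\not\subset S(\mathcal E)$, the first formula follows from (S3) and the Leray spectral sequence. Otherwise $\pi_*(\mathcal E\otimes M^{-1})\ne0$. Then $\mathcal E$ has a saturated subsheaf $M(W)\otimes I_Z$, with $W=\sum W_b$ vertical and $Z$ finite. By additivity, induction on the rank and (3.1), it suffices to treat $\mathcal E=M(W)$.

Near $b$, choose a section $s'$ disjoint from $s$ and meeting the same component $\Gamma$ of $J_b$. Let $M'$ be a test bundle for $s'$. The bundle $M\otimes M'^{-1}$ has degree zero on all components, and its $h_b$ is $(s\cdot s')_b=0$. By (S3) and (2.2), the coefficient of $\Gamma$ in $S(M(W))$ is $-W_b^2/2$. Hence
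$$S(M(W))\cdot s=-\chi_0-\tfrac12W^2=-\chi(\mathcal O(W)),$$
as required.

For a line bundle $L$, the horizontal part of $S(L)$ is a section $s$, and $L\cong M(W)$ with $W$ vertical. By (S2), the vertical divisor $S(L)-s$ has square $W^2$. Therefore
$$S(L)^2=W^2+2S(L)\cdot s-s^2=-\chi_0.$$
Finally, $\mathcal O_X$ is a test bundle for $\sigma$, which gives (4.2). ∎

By (S2) and (4.2), the divisor
$$D_{r,L}=S(L)+(r-1)\sigma$$
satisfies (1.1). We use this choice from now on.

## 5. Proof of Theorem A

### 5.1. Part 4

Put $\mathcal V=p_*\mathcal O_J(D_{r,L})$, a vector bundle of rank $r$.

*Lower bound.* Let $\mathcal E$ realize $(r,c,c_2)$. Since $\operatorname{Pic}^0(X)$ is divisible, we may twist $\mathcal E$ so that $\det\mathcal E=L$.

By (S1), the divisor $S(\mathcal E)-D_{r,L}$ is linearly trivial on a general fibre. By (S2), it is orthogonal to all fibre components. As $J$ has no multiple fibres,
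$$S(\mathcal E)\sim D_{r,L}+p^*\mathfrak a$$
for a divisor $\mathfrak a$ on $B$. Intersecting with $\sigma$ and using (4.2) gives $\deg\mathfrak a=c_2$. Since $S(\mathcal E)$ is effective, $H^0(\mathcal V(\mathfrak a))\ne0$. Hence $c_2\ge-\lambda(\mathcal V)$.

*Construction.* A line subbundle of $\mathcal V$ of maximal degree gives an effective divisor
$$D\sim D_{r,L}+p^*\mathfrak a,\qquad\deg\mathfrak a=-\lambda(\mathcal V).$$
Because $c$ is $r$-reduced, $D$ has non-negative degree on every fibre component. Let $C$ be the horizontal part of $D$. By Proposition 4.2 there is a bundle $\mathcal F_0$ of rank $r$ with $S(\mathcal F_0)=C$. We add the vertical part of $D$ step by step.

Suppose that $\mathcal F$ is torsion-free with $C\le S(\mathcal F)\le D$, and that $V=D-S(\mathcal F)\ne0$.

If $V$ contains a whole fibre $J_b$, pass to a subsheaf of colength one at a point of $X_b$. By (3.1), this adds $J_b$ to $S(\mathcal F)$.

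Otherwise $V^2<0$ by Zariski's lemma, so
$$S(\mathcal F)\cdot V=D\cdot V-V^2>0.$$
Hence $S(\mathcal F)\cdot\Gamma_i>0$ for some component $\Gamma_i\subset J_b$ of $V$. This fibre is reducible, so $\Theta_i$ is a $(-2)$-curve. By (S2), $c_1(\mathcal F)\cdot\Theta_i>-r\delta_{i0}$. Thus $\mathcal F^{\vee\vee}|_{\Theta_i}$ has a summand $A=\mathcal O(a)$ with $a\ge1-\delta_{i0}$.

Near $X_b$, replace $\mathcal F$ by $\mathcal F^{\vee\vee}[A]$. This adds $\Theta_i$ to $c_1$ and adds at least $a-1\ge-\delta_{i0}$ to $\chi$. Passing to a subsheaf of suitable finite colength along $X_b$, we obtain $\mathcal F'$ with
$$c_1(\mathcal F')=c_1(\mathcal F)+\Theta_i,\qquad\chi(\mathcal F')=\chi(\mathcal F)-\delta_{i0}.$$
The divisor $S(\mathcal F')-S(\mathcal F)-\Gamma_i$ is supported on $J_b$. It is orthogonal to all components by (S2), and to $\sigma$ by (4.2). So it is zero.

After finitely many steps we reach a sheaf $\mathcal F$ with $S(\mathcal F)=D$. By (S1) and (S2), the bundle $\det\mathcal F\otimes L^{-1}$ is trivial on a general fibre and has degree zero on all components. So $c_1(\mathcal F)-c$ is an integral combination of primitive fibres.

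The sequence of divisors added can be chosen in terms of $D$ alone, and it determines $c_1(\mathcal F)-c_1(\mathcal F_0)$. By the second assertion of Proposition 4.2, we can therefore choose $\mathcal F_0$ so that $c_1(\mathcal F)=c$ in $H^2(X,\mathbb Z)$.

Now (4.2) gives $c_2(\mathcal F)=\deg\mathfrak a=-\lambda(\mathcal V)$. The vector bundle $\mathcal F^{\vee\vee}$ has $c_2\le-\lambda(\mathcal V)$, and the lower bound forces equality. ∎

### 5.2. Part 3

Let $\Theta$ be a $(-2)$-curve, and suppose that $k=c\cdot\Theta$ satisfies $0<k\le r$. For a bundle $\mathcal E$ of rank $r$ and class $c$, write
$$\mathcal E|_\Theta=\bigoplus\mathcal O(a_j),\qquad a_1\ge\dots\ge a_r.$$
Then $a_1+\dots+a_k\ge k$. This is clear if $a_k\ge1$. Otherwise the omitted terms are non-positive, and the total is $k$.

Put $A=\bigoplus_{j\le k}\mathcal O(a_j)$. The bundle $\mathcal E[A]$ has first Chern class $c+k\Theta$, of square $c^2$, and
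$$\chi(\mathcal E[A])-\chi(\mathcal E)=\sum_{j\le k}(a_j-1)\ge0.$$
So $c_2^{\min}(r,c+k\Theta)\le c_2^{\min}(r,c)$. Dualizing gives the same inequality when $-r\le k<0$. The reflection is an involution, so equality holds.

The curves $\Theta_i$ with $i\ne0$, taken over all fibres, span a negative definite root lattice $Q$. Replace $c$ by an element of $c+rQ$ of maximal square. Comparing with $c\pm r\alpha$ shows that $|c\cdot\alpha|\le r$ for every root $\alpha$ of $Q$.

The Weyl group preserves this condition. Applying simple reflections, we reach $c\cdot\Theta_i\ge0$ for all $i\ne0$. In a reducible fibre, $T-\Theta_0$ is a root of $Q$, so $c\cdot\Theta_0\ge-r$. Thus $c$ is $r$-reduced. ∎

### 5.3. Part 2

By Riemann–Roch, the claim says that the maximal Euler characteristics for $(r,c)$ and $(r,c')$ agree. For a bundle $\mathcal E$ of class $c$, the bundle $(\beta_*\mathcal E)^{\vee\vee}$ has class $c'$, and
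$$\chi(\mathcal E)\le\chi(\beta_*\mathcal E)\le\chi\big((\beta_*\mathcal E)^{\vee\vee}\big).$$
Conversely, let $\mathcal E'$ have class $c'$. Choose a trivial subbundle $A\subset\beta^*\mathcal E'|_R$ of rank $k$. Then $(\beta^*\mathcal E')[A]$ has class $c$. Its Euler characteristic is $\chi(\mathcal E')$, because $\chi(\mathcal O_R(-1))=0$. ∎

### 5.4. Part 1

Let $\mathcal E$ realize $(r,c,c_2)$. We realize $(r,c,c_2+1)$.

Suppose first that there is a smooth fibre $T$ on which $\mathcal E$ is semistable and is not a sum of $r$ copies of one line bundle. Take $N\in\operatorname{Pic}^1(T)$ and put $H=\mathcal E^\vee|_T\otimes N$, so that $h^0(H)=r$.

The subspace $H^0(H(-y))$ is zero for all but finitely many $y$. It is always a proper subspace, since a semistable bundle of degree zero and rank $r$ with $r$ independent sections is trivial. So $H$ has a nowhere vanishing section, that is, there is a surjection $\mathcal E\to N$.

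Its kernel $\mathcal E'$ realizes $(r,c-F,c_2+1)$. Take a line subbundle $A$ of degree zero of $\mathcal E'$ on a general fibre. Then $\mathcal E'[A]$ realizes $(r,c,c_2+1)$.

If there is no such fibre $T$, Lemma 2.1 gives $\mathcal E|_{X_t}\cong N_t^{\oplus r}$ for almost all $t$. The direct image of $\mathcal E$ on the minimal model has spectral divisor with horizontal part $rs$, for a section $s$. Let $M$ be the pull-back of a test bundle for $s$. Then $\pi_*(\mathcal E\otimes M^{-1})$ has rank $r$, and a full flag of its subbundles shows that $\mathcal E$ is filtrable. Now (BL2) applies. ∎

## 6. Numerical consequences

### Proof of Theorem B

The bundle $L\oplus\mathcal O^{r-1}$ and Theorem A(1) cover the case $c_2\ge0$. For the other case, Theorem A(3) lets us assume that $c$ is $r$-reduced. Proposition 4.3 gives
$$D_{r,L}^2=-r^2\chi_0-(r-1)c^2.$$
Put $\mathcal V=p_*\mathcal O(D_{r,L})$. Since $R^1p_*\mathcal O(D_{r,L})$ is torsion, $\chi(\mathcal V)\ge\chi(\mathcal O_J(D_{r,L}))$. Riemann–Roch on $B$ and on $J$ turns this into
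$$\deg\mathcal V\ge-\frac{r-1}2\big(c^2+(r+2)\chi_0\big).$$

By Mukai–Sakai [MS], every bundle of rank $r$ on a curve of genus $g$ satisfies
$$\deg\mathcal V-r\lambda(\mathcal V)\le(r-1)g.$$
If the triple is not realized, then $c_2\le-\lambda(\mathcal V)-1$ by Theorem A. Hence
$$r^2\Delta\le(r-1)\Big(g+\frac{r+2}2\chi_0\Big)-r<(r-1)\Big(g-1+\frac{r+2}2\chi_0\Big).\qquad∎$$

### Proof of Theorem C(1)

All fibres are irreducible. So every class is $r$-reduced, and $L$ is a test bundle for $s_L$. Thus $S(L)=s_L$, and (4.2) gives $\deg\gamma=-c^2/2$. By base change, $p_*\mathcal O(D_{r,L})=\gamma^*\mathcal W_r$. ∎

### Proof of Theorem C(2)

Here $r^2\Delta=rc_2+(r-1)d$. Put $d'=\max(1,d-g+1)$. By Theorem B and part 1, it suffices to prove
$$\lambda(\gamma^*\mathcal W_r)\le\Big\lfloor\frac{(r-1)d'}r\Big\rfloor\tag{6.1}$$
for general $\gamma$. This condition is Zariski open, by properness of relative Quot schemes. The Hurwitz space of primitive simply branched covers of given genus and degree is irreducible [GK]. So one example suffices.

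First let $\varphi:E'\to E$ be an isogeny of degree $k$. A line subbundle of $\varphi^*\mathcal W_r$ of degree $a$ gives an effective divisor of square $2((r-1)k-ra)$ on the abelian surface $E'\times E$. This square is non-negative, so
$$a\le\lfloor(r-1)k/r\rfloor.\tag{6.2}$$

Take $\min(d,g)$ elliptic curves $E_j$ with isogenies to $E$, one of degree $d'$ and the others of degree one. The total degree is $d$. Join them into a connected curve $B_0$ by $g-1$ nodes, lying over distinct points of $E$ and each joining two different components. Then $B_0$ has arithmetic genus $g$.

Near each node, deform the cover $w^2=z^2$ to $w^2=z^2-\epsilon$, where $z$ is a coordinate on $E$. This gives a flat projective family of covers $\gamma_\epsilon:B_\epsilon\to E$. For small $\epsilon\ne0$ they are smooth and simply branched. They are primitive, because $B_\epsilon$ contains a copy of $E$ minus some discs, whose fundamental group surjects onto $\pi_1(E)$.

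Suppose that $\gamma_\epsilon^*\mathcal W_r$ has an invertible subsheaf of degree $a$ for a sequence of nonzero $\epsilon\to0$. By properness of the relative Quot space, there is a limit $\mathcal A\subset\gamma_0^*\mathcal W_r$, of rank one on each component, with $\chi(\mathcal A)=a+1-g$.

Let $A_j\subset\gamma_0^*\mathcal W_r|_{E_j}$ be the line subbundle generically spanned by $\mathcal A$. Then $\mathcal A$ lies in the subsheaf of $\bigoplus A_j$ consisting of sections whose values agree at the nodes. Each node imposes at least one condition, so
$$a+1-g\le\sum_j\deg A_j-(g-1).$$
By (6.2), $a\le\lfloor(r-1)d'/r\rfloor$. Thus (6.1) holds for all small $\epsilon\ne0$. ∎

### Proof of Theorem C(3)

Take $E$ without complex multiplication, and let $P\to E$ be the ruled surface of lines in $\mathcal W_2$. By (6.2), $\mathcal W_2$ is stable of degree one. So $P$ has a section $C_0$ with $C_0^2=1$. With $f$ a fibre, we have $K_P\equiv-2C_0+f$, and the tautological line subbundle has class $f-C_0$. The cone of curves is spanned by the square-zero classes $f$ and $2C_0-f$.

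Let $H\equiv5C_0-f$. The class $H-K_P$ has square $21$ and has degrees $7$ and $3$ on these two generators. So $H$ is very ample by Reider's theorem [Re].

A smooth curve $B\in|H|$ has genus $7$, and the projection $\gamma:B\to E$ has degree $5$. The tautological subbundle has degree $H\cdot(f-C_0)=1$ on $B$. Hence
$$\lambda(\gamma^*\mathcal W_2)\ge1.$$

For very general $B\in|H|$, the group $\operatorname{Hom}(\operatorname{Jac}B,E)$ has rank one. Otherwise, by countability, some nonzero flat section of the vanishing cohomology would have type $(1,0)$ on an open set of smooth members. By analytic continuation, its monodromy orbit would span an invariant subspace of type $(1,0)$. This contradicts the irreducibility of the monodromy on vanishing cohomology [Vo, Chapter 3]. Since $5$ is squarefree, the group is $\mathbb Z\gamma$.

Now deform $\gamma$ by versally unfolding its ramification points. The resulting covers $\gamma_t:B_t\to E$ are primitive, since they are ramified of prime degree. The simply branched ones fill an open subset of the Hurwitz space. A very general member $\gamma_t$ therefore satisfies part 2. It also has $\operatorname{Hom}(\operatorname{Jac}B_t,E)=\mathbb Z\gamma_t$, since its homomorphisms specialize to $t=0$.

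Write $E\cong\mathbb C^*/q^{\mathbb Z}$ and choose a family of line bundles of degree one on the curves $B_t$. Removing the zero sections and dividing by $q^{\mathbb Z}$ gives a family of non-Kähler principal elliptic bundles $X_t$. Their second cohomology is torsion-free, and $NS(X_t)=\operatorname{Hom}(\operatorname{Jac}B_t,E)$ [ABT, §1].

Thus both $X_0$ and the very general $X_t$ have Néron–Severi group $\mathbb Zc$, for the same class $c$ with $c^2=-10$. The triple $(2,c,-1)$ is realized on $X_0$ by part 1. It is not realized on $X_t$ by part 2, since $c_2<0$ and $4\Delta=3<6$. ∎

## 7. The remaining non-Kähler surfaces

Teleman and Toma [TT] proved the next statement for all known class VII surfaces. The general case would also follow from their theorem and the Global Spherical Shell conjecture, a proof of which is announced in [OA]. The following argument needs neither.

**Proposition 7.1.** *On any class VII surface, $(r,c,c_2)$ is realized if and only if $\Delta\ge m(r,c)$.*

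*Proof.* Sufficiency is (BL2). For necessity, we show that each bundle $\mathcal E$ has $c_2$ at least that of some sum of line bundles with the same rank and first Chern class. By filtering $\mathcal E$ and taking double duals of the graded pieces, we may assume that $r\ge2$ and that $\mathcal E$ has no subsheaf of intermediate rank.

On a class VII surface, $NS(X)=H^2(X,\mathbb Z)$, $\chi(\mathcal O_X)=0$ and $K_X^2=-b_2$, and the intersection form is negative definite. By Donaldson's theorem [Do], $H^2(X,\mathbb Z)$ modulo torsion has an orthogonal basis $e_i$ with $e_i^2=-1$. Since $K_X$ is characteristic of square $-b_2$, we can choose the signs so that $K_X\equiv\sum e_i$.

After a twist, $c\equiv\sum k_ie_i$ with $0\le k_i<r$. So $c=\sum_{j=1}^rc_1(L_j)$, where each $c_1(L_j)$ is, modulo torsion, a sum of distinct $e_i$ (possibly empty). Riemann–Roch gives $\chi(L_j)=0$.

On the other hand, $H^0(\mathcal E)=0$ and $H^2(\mathcal E)=\operatorname{Hom}(\mathcal E,K_X)^*=0$, because $\mathcal E$ has no subsheaf of intermediate rank. Hence $\chi(\mathcal E)\le0=\chi(\bigoplus L_j)$, that is, $c_2(\mathcal E)\ge c_2(\bigoplus L_j)$. ∎
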